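# EXACT RATES AND ADAPTATION FOR LINEAR INVERSE PROBLEMS WITH A NOISY OPERATOR

Claude

*Autonomous unpublished manuscript*

A function in a Besov ball is observed through a smoothing operator, with white noise in both the data and the operator. We determine the minimax risk, up to constants, over a class of elliptic operators that need not be symmetric or positive. Besides the dense and sparse rates, it contains a third rate driven by a product of noise levels. An iterative shrinkage estimator attains it without knowing the Besov parameters. A second estimator attains the classical rates adaptively for $s\ge d/p$, under a weaker hypothesis than that of Hoffmann and Reiss (2008). For rougher functions, we show that the rates stated in that paper can fail for every estimator.

## 1. Introduction.

*Inverse problems with a noisy operator.* Let $\mathcal D\subset\mathbb R^d$, and let $K$ be an unknown operator on $L^2(\mathcal D)$ that smooths by $t>0$ derivatives. The aim is to estimate $f$ from

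$$g_\varepsilon=Kf+\varepsilon\dot W,\qquad K_\delta=K+\delta\dot B. \tag{1.1}$$

In an orthonormal basis, the entries of the vector $\dot W$ and of the matrix $\dot B$ are independent standard Gaussian variables. The noise levels $\varepsilon,\delta\in[0,1/2]$ are known, and $\sigma:=\max\{\varepsilon,\delta\}>0$. The risk is $\mathcal R(\hat f,f)=\mathbb E\|\hat f-f\|_{L^2}^2$.

We let $f$ range over a ball of $B^s_{p,p}$, with $0<p\le2$ and $s':=s+d/2-d/p>0$. For a known operator with degree of ill-posedness $\theta$ and noise level $x$, the minimax risk is of order

$$\rho_\theta(x):=x^{4s/(2s+2\theta+d)}+\big(x\sqrt{|\log x|}\big)^{2s'/(s'+\theta)},\qquad \rho_\theta(0):=0. \tag{1.2}$$

The first summand dominates in the dense region $s'p>\theta(2-p)$, and the second in the remaining, sparse region.

Hoffmann and Reiss [16] studied (1.1) for positive self-adjoint operators and $p\ge1$. Their Theorem 5.1 states the rate $\rho_t(\sigma)$ for an estimator that depends on $s$. Their adaptive result, Corollary 5.6, loses a logarithm and requires further conditions on $K$ and $f$.

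*Main results.* We sharpen, extend and in part correct these statements.

1. Under a hypothesis weaker than theirs, one estimator attains $\rho_t(\sigma)$ for all $p\in(0,2]$ and $s\ge d/p$ simultaneously. It also does so throughout the range of their Corollary 5.6, with no logarithmic loss (Theorem 5.3 and Corollary 5.4).

2. Over a class of elliptic operators without symmetry or positivity, the minimax risk is of order
$$\rho_t(\sigma)+\rho_{2t+d/2}(\sigma\delta) \tag{1.3}$$
for all $(s,p)$, and it is attained adaptively (Theorems 5.5 and 5.6). The second term is new. For $\varepsilon=\delta$ in the sparse region, it dominates exactly when $s<d/p$.

3. Positivity does not restore $\rho_t(\sigma)$. For an open set of parameters $(s,p)$, every estimator is polynomially slower than the rate in Theorem 5.1 of [16] (Theorem 5.7).

The new term has a simple origin. At resolution level $j$, a column of $K$ has norm about $2^{-jt}$, whereas the noise in its entries at that level has norm about $\delta2^{jd/2}$. Once the noise is the larger of the two, the direction of the column cannot be learned. The error in a wavelet coefficient of $f$ then grows from $\sigma2^{jt}$ to $\sigma\delta2^{j(2t+d/2)}$. Such levels are irrelevant for Sobolev balls, but a rough Besov function can have significant spikes there.

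*Organization of the paper.* Earlier work is reviewed in Section 2. Section 3 introduces a shrinkage rule, from which Section 4 builds two estimators. The results are stated in Section 5 and the upper bounds are proved in Section 6. The Appendix contains the auxiliary estimates and the lower bounds.

## 2. Related approaches.

*Galerkin methods.* Efromovich and Koltchinskii [15] introduced projection estimators for (1.1) and obtained the rate in $\max\{\varepsilon,\delta\}$ for $L^2$-smoothness classes. Trabs [21] gave a Bayesian counterpart over Sobolev classes. The closest work to ours is [16], which builds on the wavelet Galerkin method of Cohen, Hoffmann and Reiss [9]. These methods invert a noisy Galerkin matrix, which is stable only while $\delta2^{j(t+d/2)}$ is small.

*Partly or fully known operators.* Cavalier and Hengartner [7] and Delattre et al. [12] assume that the singular functions, or blocks of them, are known. For known $K$, Besov rates go back to Donoho [14], and Johnstone and Paul [17] obtained exact adaptation.

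*Noisy designs and instruments.* Belloni, Rosenbaum and Tsybakov [5] give minimax bounds for sparse regression when the design and its noise are of comparable size. Kim et al. [18] treat Besov classes in instrumental regression, with $L^2$ results for $p\ge2$. The variance inflation behind (1.3) is familiar from linear models with many weak instruments (Bekker [3], Chao and Swanson [8]). We have not found it in a minimax rate for (1.1).

*Algorithms.* We combine several known devices. Iterated thresholding is due to Daubechies, Defrise and De Mol [10], among others. Our shrinkage rule is SLOPE (Bogdan et al. [6], Su and Candès [20]), analysed as in Bellec, Lecué and Tsybakov [4]. Independent copies of Gaussian data are created as in Nemirovski [19]. New data are used at each iteration, as in Balakrishnan, Wainwright and Yu [2], and one copy of the operator serves as an instrument for another, as in Angrist and Krueger [1].

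## 3. A shrinkage method.

3.1. *Notation and definition.* Fix an orthonormal wavelet basis $(\psi_\lambda)$ with $N_j\sim2^{jd}$ elements at level $|\lambda|=j\ge0$. Let $\Pi_j$ be the projection onto level $j$. Put $P_j=\sum_{i\le j}\Pi_i$, with range $V_j$ and $P_{-1}=0$, and write $T_j=P_jT|_{V_j}$ for an operator $T$. With $h_\lambda=\langle h,\psi_\lambda\rangle$, set

$$D=\sum_j2^{jt}\Pi_j,\qquad \|h\|_\nu^2=\sum_\lambda2^{2|\lambda|\nu}h_\lambda^2,\qquad \|h\|_{B^s_{p,p}}^p=\sum_\lambda2^{|\lambda|s'p}|h_\lambda|^p,$$

and $\|\cdot\|=\|\cdot\|_0$. For sufficiently regular wavelets, these are equivalent to the usual $H^\nu$ and Besov (quasi-)norms. Note that $\|h\|\le\|h\|_{s'}\le\|h\|_{B^s_{p,p}}$. The constants in $\lesssim$ and $\sim$ may depend on the basis and on the parameters of the classes, but not on $\varepsilon,\delta,f,K$ or on any running index.

For $x\in\mathbb R^N$, let $x_1^*\ge\dots\ge x_N^*$ be the ordered moduli of its coordinates. Let $x^{(k)}$ retain the $k$ coordinates of largest modulus and set the others to zero. Put $\kappa^2=8+8t/d$, $\kappa_i=\kappa\sqrt{\log(eN/i)}$ and

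$$|x|_*=\sum_i\kappa_ix_i^*,\qquad \mathcal S_\tau(y)=\operatorname*{argmin}_{x}\Big\{\tfrac12\|y-x\|^2+\tau|x|_*\Big\}.$$

Let $\mathcal B$ be the unit ball of the norm dual to $|\cdot|_*$. Let $\operatorname{pen}(k)=k\log(eN/k)$, with $\operatorname{pen}(0)=0$; this function increases on $\{0,\dots,N\}$. At level $j$ these objects are used with $N=N_j$.

3.2. *Result.* The following properties are proved in Appendix A.1.

PROPOSITION 3.1. *Let $\tau\ge0$.*

*(i) The map $\mathcal S_\tau$ is 1-Lipschitz. For all $x,z\in\mathbb R^N$ and $0\le k\le N$,*
$$\|\mathcal S_\tau(x+z)-x\|\le2\|x-x^{(k)}\|+3\kappa\tau\sqrt{\operatorname{pen}(k)}+\operatorname{dist}(z,\tau\mathcal B).$$

*(ii) If $z$ is centered Gaussian with covariance at most $\tau^2\mathrm{Id}$, then $\mathbb E\operatorname{dist}(z,\tau\mathcal B)^2\le2\tau^2N^{2-\kappa^2/2}$.*

## 4. Two iterative estimation methods.

4.1. *The common scheme.* Both methods use a constant $Q\ge2$, a bound $R\ge\|f\|$ and an integer $L\ge0$. Put $q=1-Q^{-4}/2$. Let $\bar n$ and $\bar J$ be the least integers with $q^{\bar n}\le\sigma$ and $2^{-\bar Jt}\le\sigma$.

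We first split the data. Suppose that $X\sim N(\mu,x^2)$, that finitely many weights $\pi_l>0$ sum to one, and that $Z_l$ are auxiliary independent standard Gaussian variables. A covariance computation shows that the variables

$$X+x\Big(\pi_l^{-1/2}Z_l-\sum_i\pi_i^{1/2}Z_i\Big)$$

are independent, with laws $N(\mu,x^2/\pi_l)$. Apply this to each coefficient in (1.1). Since $2\sum_n(2n)^{-2}<1$, we obtain for each $n\le\bar n$ one copy of the data and two copies of the operator,

$$g'=Kf+\varepsilon_n\dot W',\qquad K'=K+\delta_n\dot B',\qquad K''=K+\delta_n\dot B'',$$

where $\varepsilon_n=2n\varepsilon$ and $\delta_n=2n\delta$. All the noises are independent, also across $n$. Put $\varsigma_n=(\varepsilon_n^2+R^2\delta_n^2)^{1/2}$.

Start from $h_{\bar n}=0$ and count down, so that the most accurate copies are used last. At step $n=\bar n,\dots,1$, form the residual $r=g'-K'h_n$. For $0\le j\le J_n$, compute a vector $y_j$ at level $j$ and a threshold $\tau_j$ as described below. Then set

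$$h_{n-1}=\text{projection of }\sum_{j\le J_n}\mathcal S_{\tau_j}(y_j)\text{ onto }\{h:\|h\|\le R\}. \tag{4.1}$$

The estimator is $h_0$. Averaging it over the auxiliary variables gives a nonrandomized estimator with no larger risk.

4.2. *Iterative Estimation I.* Given $c_0>0$, let $J_n$ be the largest $j\le\bar J$ with $\delta_n2^{j(t+d/2)}\le c_0$, or $-1$ if there is no such $j\ge0$. Each level $j$ is updated by a Galerkin inversion at the finer level $i=j+L$. Let $\Omega_j$ be the event that $K_i''$ is invertible with $\|(K_i'')^{-1}\|\le2Q2^{it}$, and put

$$y_j=\Pi_jh_n+\mathbf 1_{\Omega_j}\Pi_j(K_i'')^{-1}P_ir,\qquad \tau_j=2Q2^{it}\varsigma_n. \tag{4.2}$$

We denote the result by $\hat f^{I}$.

4.3. *Iterative Estimation II.* The second method inverts no matrix, which lets it reach finer levels. Take $J_n=\bar J$ and $\bar\Pi_j=\sum_{|i-j|\le L}\Pi_i$, and put

$$y_j=\Pi_jh_n+Q^{-2}\Pi_j(K'')^*\bar\Pi_jD^2r,\qquad \tau_j=2^{(j+L)t}\varsigma_n+\delta_n\|\bar\Pi_jD^2r\|. \tag{4.3}$$

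We denote the result by $\hat f^{II}$. Neither estimator depends on $s$ or $p$.

## 5. Results for the iterative estimators.

5.1. *The setting.* For $0<M\le R$, let $V^s_p(M)=\{f:\|f\|_{B^s_{p,p}}\le M\}$ and $W^\alpha(M)=\{f:\|f\|_\alpha\le M\}$.

Let $\mathcal P(Q)$ be the class of self-adjoint operators with

$$Q^{-1}\|h\|_{-t/2}^2\le\langle Kh,h\rangle\le Q\|h\|_{-t/2}^2,\qquad \|Kh\|_t\le Q\|h\|.$$

This is Assumption 3.1 of [16] with explicit constants. Our upper bounds use one of the following two conditions.

ASSUMPTION 5.1 (class $\mathcal G(Q)$). We have $\|Kh\|_{t/2}\le Q\|h\|_{-t/2}$ for all $h$. Each $K_j$ is invertible, with $\|K_j^{-1}h\|_{-t/2}\le Q\|h\|_{t/2}$ on $V_j$.

The Cauchy–Schwarz inequality and the Lax–Milgram lemma give $\mathcal P(Q)\subset\mathcal G(Q)$.

ASSUMPTION 5.2 (class $\mathcal E(Q,\eta)$, $\eta>0$). For all $h$, we have $\|Kh\|_t\ge Q^{-1}\|h\|$, and $\|Kh\|_{t+\nu}\le Q\|h\|_\nu$ whenever $|\nu|\le\eta$.

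The margin $\eta$ may be arbitrarily small. Examples are the injective elliptic pseudodifferential operators of order $-t$ on a torus. Assumption 5.2 requires neither symmetry nor positivity, but it is not a consequence of $K\in\mathcal P(Q)$.

5.2. *Adaptation under Galerkin stability.*

THEOREM 5.3. *Specify $\hat f^I$ with $L$ large enough and then $c_0$ small enough, depending only on $Q,t,d$ and the basis. For all $0<p\le2$, $s'>0$ and $\alpha\ge s'$,*
$$\sup_{K\in\mathcal G(Q)}\ \sup_{f\in V_p^s(M)\cap W^\alpha(M)}\mathcal R(\hat f^I,f)\lesssim\rho_t(\sigma)+\delta^{2\alpha/(t+d/2)}.$$

For $\alpha=s'$, the intersection is all of $V_p^s(M)$.

COROLLARY 5.4. *Uniformly over $\mathcal G(Q)$, the risk of $\hat f^I$ is $\lesssim\rho_t(\sigma)$:*

*(i) on $V^s_p(M)$, if $s\ge d/p$ or $\delta\le\varepsilon^{1+d/(2t)}$;*

*(ii) on $V_p^s(M)\cap W^\alpha(M)$, if $\displaystyle\alpha\ge s\,\frac{t+d/2}{s+t+d/2}\,\frac{\log\sigma}{\log\delta}$.*

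PROOF. In case (i), take $\alpha=s'$. Then $\delta^{2s'/(t+d/2)}\le\sigma^{2s'/(s'+t)}$, since $s\ge d/p$ means $s'\ge d/2$, and the other condition gives $\delta^{1/(t+d/2)}\le\varepsilon^{1/t}$. In case (ii), apply the theorem with $\max\{\alpha,s'\}$. The term in $\delta$ is then at most the first summand of $\rho_t(\sigma)$. □

This contains Corollary 5.6 of [16]. It removes from that result the logarithmic loss, the Besov mapping assumption on $K$ and the additional lower bound on $s$. It also replaces $t+d$ by $t+d/2$ in their restriction (5.4).

5.3. *Minimax rates for elliptic operators.*

THEOREM 5.5. *Specify $\hat f^{II}$ with $L$ such that $2^{-\eta L}\le(2^\eta-1)/(4Q^4)$. For all $0<p\le2$ and $s'>0$,*
$$\sup_{K\in\mathcal E(Q,\eta)}\ \sup_{f\in V_p^s(M)}\mathcal R(\hat f^{II},f)\lesssim\rho_t(\sigma)+\rho_{2t+d/2}(\sigma\delta).$$

THEOREM 5.6. *Let $0<p\le2$ and $s'>0$. If $\varepsilon<\delta$, assume $\eta<s'$. Let $\mathcal K$ be the set of self-adjoint operators in $\mathcal E(Q,\eta)\cap\mathcal G(Q)$. For $\sigma$ small enough,*
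$$\inf_{\hat f}\ \sup_{K\in\mathcal K}\ \sup_{f\in V_p^s(M)}\mathcal R(\hat f,f)\gtrsim\rho_t(\sigma)+\rho_{2t+d/2}(\sigma\delta).$$
*With $\mathcal P(Q)$ in place of $\mathcal K$, the lower bound $\rho_t(\sigma)$ holds.*

The first summand of $\rho_{2t+d/2}(\sigma\delta)$ is at most the first summand of $\rho_t(\sigma)$. The minimax risk over $\mathcal E(Q,\eta)$ is therefore of order

$$\sigma^{\frac{4s}{2s+2t+d}}+\big(\sigma\sqrt{|\log\sigma|}\big)^{\frac{2s'}{s'+t}}+\big(\sigma\delta\sqrt{|\log\sigma\delta|}\big)^{\frac{2s'}{s'+2t+d/2}}. \tag{5.1}$$

For $s\ge d/p$, the last term has no effect on the order. For $s<d/p$ in the sparse region, it dominates when $\delta=\varepsilon^c$ with $1\le c<(t+d/2)/(t+s')$. Thus an operator known polynomially more accurately than the data can still slow the rate.

5.4. *Positive operators and rough functions.* The operators that produce the last term of (5.1) are indefinite. A loss occurs for positive operators as well.

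THEOREM 5.7. *Let $0<p<2$, $s'>0$, $\varepsilon=\delta$ and $0<t'<t/2$. There is a constant $Q$, depending only on $t,t',\eta$, such that for $\delta$ small enough*
$$\inf_{\hat f}\ \sup_{K\in\mathcal P(Q)\cap\mathcal E(Q,\eta)}\ \sup_{f\in V_p^s(M)}\mathcal R(\hat f,f)\gtrsim\delta^{2\gamma},\qquad \gamma=\frac{2s'(s+t')}{(s'+t')(s+2t+d/2)}.$$

Theorem 5.1 of [16] states the risk $\delta^{2\gamma_0}$, up to a logarithm, with $\gamma_0=\min\{s/(s+t+d/2),\,s'/(s'+t)\}$. It therefore fails whenever $\gamma<\gamma_0$.

This happens for all $d$, $t$ and $p\in(3/2,2)$ when $s'$ is small and $t'$ is close to $t/2$. Indeed, $\gamma/\gamma_0$ then approaches $(4s+2t)/(s+2t+d/2)$ with $s=d/p-d/2<d/6$. Both regions are affected, as the following values for $d=t=1$ and $t'=0.49$ show.

| Region | $s$ | $1/p$ | $\gamma$ | $\gamma_0$ |
|---|---|---|---|---|
| sparse | 0.10 | 0.55 | 0.0420 | 0.0476 |
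| dense | 0.07 | 0.52 | 0.0404 | 0.0446 |

The proof in [16] uses a Neumann series at the level $2^{j_1}\sim\delta^{-1/t}$ and needs $\delta\|K_{j_1}^{-1}\dot B_{j_1}\|<1$. At that level, this norm is of order $2^{j_1d/2}$.

Some questions remain open. When $s<d/p$, we determine the minimax rate over $\mathcal P(Q)$ only where Theorem 5.3 gives $\rho_t(\sigma)$. We also do not treat the faster rates in $\delta$ that Theorem 5.5 of [16] offers for sparse operators.

## 6. Proofs.

6.1. *An oracle inequality for the iteration.* For $x\ge0$, define

$$\Phi_j(x)=\min_{0\le k\le N_j}\big\{\|\Pi_jf-(\Pi_jf)^{(k)}\|^2+x^2\operatorname{pen}(k)\big\}.$$

Taking the smaller of the two minimizing values of $k$ shows that

$$\Phi_j(x+y)\le2\Phi_j(x)+2\Phi_j(y). \tag{6.1}$$

The next lemma is proved in Appendix A.2.

LEMMA 6.1. *For $f\in V_p^s(M)$, $\theta>0$ and $0\le x\le1/2$, we have $\sum_j\Phi_j(x2^{j\theta})\lesssim\rho_\theta(x)$.*

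At step $n$, write $u=f-h_n$, and let $\mathbb E_n$ denote expectation given all the copies used at earlier steps. The copies of step $n$ are independent of $h_n$, and $\|h_n\|\le R$. Hence

$$r=Ku+\zeta,\qquad \zeta=\varepsilon_n\dot W'-\delta_n\dot B'h_n, \tag{6.2}$$

where, conditionally, $\zeta$ is a white noise of level at most $\varsigma_n\lesssim n\sigma$, independent of $\dot B''$.

PROPOSITION 6.2. *Let $\|f\|\le R$, and let $\sigma_j\lesssim\sigma2^{j(2t+d/2)}$ be deterministic. Suppose that at each step $y_j=\Pi_jf+b_j+z_j$ for $j\le J_n$, with*

$$\mathbb E_n\sum_{j\le J_n}\|b_j\|^2\le q^2\|u\|^2, \tag{6.3}$$

$$\mathbb E_n\tau_j^2\lesssim n^4\sigma_j^2,\qquad \mathbb E_n\operatorname{dist}(z_j,\tau_j\mathcal B)^2\lesssim N_j^{2-\kappa^2/2}\,\mathbb E_n\tau_j^2. \tag{6.4}$$

*Then*
$$\mathcal R(h_0,f)\lesssim\sigma^2+\sum_j\Phi_j(\sigma_j)+\Big(\sum_{n\le\bar n}q^n\|f-P_{J_n}f\|\Big)^2.$$

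PROOF. The projection in (4.1) is 1-Lipschitz and fixes $f$. Each $\mathcal S_{\tau_j}$ is 1-Lipschitz for every value of $\tau_j$. Therefore

$$\|h_{n-1}-f\|\le\Big(\sum_{j\le J_n}\|b_j\|^2\Big)^{1/2}+\Big(\sum_{j\le J_n}\|\mathcal S_{\tau_j}(\Pi_jf+z_j)-\Pi_jf\|^2\Big)^{1/2}+\|f-P_{J_n}f\|.$$

Apply Proposition 3.1(i) with the deterministic $k$ that attains $\Phi_j(\sigma_j)$. By (6.4), the second sum has expectation

$$\lesssim n^4\sum_j\big(\Phi_j(\sigma_j)+\sigma_j^2N_j^{2-\kappa^2/2}\big).$$

Since $N_j^{2-\kappa^2/2}\sim2^{-j(4t+2d)}$, this is $\lesssim n^4\Delta^2$, where $\Delta^2=\sigma^2+\sum_j\Phi_j(\sigma_j)$. Put $e_n=\mathcal R(h_n,f)^{1/2}$. Minkowski's inequality and (6.3) give

$$e_{n-1}\le qe_n+Cn^2\Delta+\|f-P_{J_n}f\|.$$

Iterate this bound, using $q^{\bar n}e_{\bar n}\le\sigma R$ and $\sum_nq^nn^2<\infty$. □

6.2. *Proof of Theorem 5.3.* We check (6.3) and (6.4) with $\sigma_j=\sigma2^{jt}$. Let $i=j+L$, and let $u_i=K_i^{-1}P_iKu$ be the Galerkin projection of $u$. Then $P_iKu=(K_i''-\delta_n\dot B_i'')u_i$. By (4.2) and (6.2), we may take

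$$b_j=\mathbf 1_{\Omega_j}\Pi_j(u_i-u)-\mathbf 1_{\Omega_j}\delta_n\Pi_j(K_i'')^{-1}\dot B_i''u_i-\mathbf 1_{\Omega_j^c}\Pi_ju,\qquad z_j=\mathbf 1_{\Omega_j}\Pi_j(K_i'')^{-1}P_i\zeta.$$

Given $K''$, the vector $z_j$ is centered Gaussian with covariance at most $\tau_j^2\mathrm{Id}$. So (6.4) follows from Proposition 3.1(ii). We bound the three terms of $b_j$ in turn.

*The Galerkin error.* We have $u_i-P_iu=K_i^{-1}P_iK(\mathrm{Id}-P_i)u$. Assumption 5.1 gives

$$\|u_i-P_iu\|_{-t/2}\le Q^2\|(\mathrm{Id}-P_i)u\|_{-t/2}. \tag{6.5}$$

Since $\Pi_j(u_i-u)=\Pi_j(u_i-P_iu)$, it follows that

$$\sum_j\|\Pi_j(u_i-u)\|^2\le Q^4\sum_j\sum_{m>j+L}2^{(j-m)t}\|\Pi_mu\|^2\le\frac{Q^42^{-Lt}}{2^t-1}\|u\|^2.$$

We fix $L$ so that the right-hand side is at most $\|u\|^2/16$.

*The operator noise.* By (6.5), $\|u_i\|\le(1+Q^2)\|u\|$. Also $\mathbb E_n\|\dot B_i''u_i\|^2=\dim(V_i)\|u_i\|^2$. The second term of $b_j$ thus has mean square $\lesssim\delta_n^22^{j(2t+d)}\|u\|^2$.

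*The cut-off.* Assumption 5.1 implies $\|K_i^{-1}\|\le Q2^{it}$. Hence $\Omega_j$ occurs whenever $\delta_n\|\dot B_i''\|\le2^{-it}/(2Q)$. The norm of an $N\times N$ standard Gaussian matrix exceeds $2\sqrt N+x$ with probability at most $e^{-x^2/2}$ ([11], Theorem II.13), so $\mathbb E\|\dot B_i''\|^2\lesssim2^{id}$. Markov's inequality yields $\mathbb P(\Omega_j^c)\lesssim\delta_n^22^{j(2t+d)}$. The third term therefore obeys the same bound as the second.

*Conclusion.* By the definition of $J_n$, we have $\sum_{j\le J_n}\delta_n^22^{j(2t+d)}\lesssim c_0^2$. For small $c_0$, (6.3) holds with $1/2\le q$ in place of $q$. Moreover,

$$\|f-P_{J_n}f\|\le M2^{-(J_n+1)\alpha}\lesssim\sigma^{\alpha/t}+(n\delta)^{\alpha/(t+d/2)}.$$

Since $\sigma^2+\sigma^{2\alpha/t}\lesssim\rho_t(\sigma)$, Proposition 6.2 and Lemma 6.1 finish the proof. □

6.3. *Proof of Theorem 5.5.* Put $A=DK$ and $\bar A=\sum_j\bar\Pi_jA\Pi_j$. By (4.3) and (6.2), $y_j=\Pi_jf+b_j+z_j'+z_j''$, where

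$$b_j=-\Pi_j(\mathrm{Id}-Q^{-2}\bar A^*A)u,\qquad z_j'=Q^{-2}\Pi_jA^*\bar\Pi_jD\zeta,\qquad z_j''=Q^{-2}\delta_n\Pi_j(\dot B'')^*\bar\Pi_jD^2r.$$

*The contraction.* Assumption 5.2 gives $Q^{-2}\mathrm{Id}\le A^*A\le Q^2\mathrm{Id}$. Taking $\nu=\pm\eta$, it also gives $\|\Pi_iA\Pi_j\|\le Q2^{-\eta|i-j|}$. The norm of a block diagonal $\{i-j=l\}$ is the largest norm of its blocks. Summing over $|l|>L$, we obtain

$$\|A-\bar A\|\le\frac{2Q2^{-\eta L}}{2^\eta-1}\le\frac{Q^{-3}}2.$$

Consequently $\|\mathrm{Id}-Q^{-2}\bar A^*A\|\le1-Q^{-4}+Q^{-4}/2=q$, which proves (6.3).

*The noise.* Write $\tau_j=\tau_j'+\tau_j''$ for the two summands in (4.3). The vector $z_j'$ is centered Gaussian with covariance at most $(\tau_j')^2\mathrm{Id}$. Given $r$, the vector $z_j''$ is centered Gaussian with covariance at most $(\tau_j'')^2\mathrm{Id}$. Since $\mathcal B$ is convex,

$$\operatorname{dist}(z_j'+z_j'',\tau_j\mathcal B)\le\operatorname{dist}(z_j',\tau_j'\mathcal B)+\operatorname{dist}(z_j'',\tau_j''\mathcal B).$$

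Proposition 3.1(ii) now gives the second part of (6.4).

For the first part, use $Dr=Au+D\zeta$ and $\|Au\|\le2QR$ to get

$$\mathbb E_n\|\bar\Pi_jD^2r\|^2\lesssim2^{2jt}\big(1+n^2\sigma^22^{j(2t+d)}\big).$$

Hence $\mathbb E_n\tau_j^2\lesssim n^4\sigma_j^2$, with

$$\sigma_j=\sigma2^{jt}+\sigma\delta2^{j(2t+d/2)}.$$

*Conclusion.* We have $\|f-P_{\bar J}f\|^2\le M^2\sigma^{2s'/t}\lesssim\rho_t(\sigma)$. Apply Proposition 6.2, then (6.1), and then Lemma 6.1 with $(x,\theta)=(\sigma,t)$ and $(x,\theta)=(\sigma\delta,2t+d/2)$. □

## APPENDIX

**A.1. Proof of Proposition 3.1.**

*First assertion.* As the proximal map of a convex function, $\mathcal S_\tau$ is 1-Lipschitz. Replacing $x$ by $x^{(k)}$ thus costs at most $2\|x-x^{(k)}\|$, and we may assume that $x$ has at most $k$ nonzero coordinates. Put $v=\mathcal S_\tau(x+z)-x$. The optimality condition gives

$$\|v\|^2\le\langle z,v\rangle+\tau(|x|_*-|x+v|_*).$$

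We bound the last difference as in [4]. Relabel the coordinates so that the first $k$ carry $x$ in decreasing order of modulus, and the others are in decreasing order of $|v_i|$. Then $|v_i|\ge v_i^*$ for $i>k$. By the rearrangement inequality, $|x+v|_*\ge\sum_i\kappa_i|x_i+v_i|$, so

$$|x|_*-|x+v|_*\le\sum_{i\le k}\kappa_iv_i^*-\sum_{i>k}\kappa_iv_i^*=2\sum_{i\le k}\kappa_iv_i^*-|v|_*.$$

Also $\langle z,v\rangle\le\tau|v|_*+\operatorname{dist}(z,\tau\mathcal B)\|v\|$. Finally, $k!\ge(k/e)^k$ gives $\sum_{i\le k}\kappa_i^2\le2\kappa^2\operatorname{pen}(k)$. The Cauchy–Schwarz inequality yields (i).

*Second assertion.* Take $\tau=1$ by scaling. Add an independent centered Gaussian vector to $z$ so as to obtain a standard Gaussian vector $\xi$. By Jensen's inequality, this can only increase the expectation of the convex function $\operatorname{dist}(\cdot,\mathcal B)^2$.

Every vector whose ordered moduli are bounded by $(\kappa_i)$ lies in $\mathcal B$. Hence $\operatorname{dist}(\xi,\mathcal B)^2\le\sum_i(\xi_i^*-\kappa_i)_+^2$. For $y\ge0$,

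$$\mathbb P(\xi_i^*>\kappa_i+y)\le\binom Nie^{-i(\kappa_i+y)^2/2}\le e^{(1-\kappa^2/2)\operatorname{pen}(i)}e^{-y^2/2}\le N^{1-\kappa^2/2}e^{-y^2/2}.$$

Integrate against $2y\,dy$ and sum over $i$. □

**A.2. Proof of Lemma 6.1.** The case $x=0$ is trivial. Put $x_j=x2^{j\theta}$. For $l\ge0$, the inequality $\log y\le y-1$ gives $\operatorname{pen}(k)\le kl+N_je^{-l}$. Retaining the coefficients with $f_\lambda^2>x_j^2l$, we find

$$\Phi_j(x_j)\le\sum_{|\lambda|=j}\min\{f_\lambda^2,x_j^2l\}+x_j^2N_je^{-l}.$$

Following Delyon and Juditsky [13], take $l=l_j=(2\theta+d)(j-j_0)_+$, where $2^{j_0}\sim x^{-2/(2s+2\theta+d)}$. The last terms then sum to $\lesssim x^22^{j_0(2\theta+d)}\sim2^{-2j_0s}$, which is of the order of the first summand of $\rho_\theta(x)$.

Let $\chi=s'p-\theta(2-p)$ and $m_j=2^{js'p}\sum_{|\lambda|=j}|f_\lambda|^p$, so that $\sum_jm_j\le M^p$. The sum of minima at level $j$ vanishes for $j\le j_0$. For $j>j_0$, it is at most $(x^2l_j)^{1-p/2}2^{-j\chi}m_j$.

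If $\chi>0$, these bounds sum to $\lesssim x^{2-p}2^{-j_0\chi}\sim2^{-2j_0s}$.

If $\chi\le0$, let $2^{j_1}\sim(x\sqrt{|\log x|})^{-1/(s'+\theta)}$. The levels $j\le j_1$ contribute

$$\lesssim\big(x\sqrt{|\log x|}\big)^{2-p}2^{-j_1\chi}\sim2^{-2j_1s'}.$$

The levels $j>j_1$ contribute at most $\|f-P_{j_1}f\|^2\le M^22^{-2j_1s'}$. This is of the order of the second summand of $\rho_\theta(x)$. □

**A.3. A signal with a hidden sign.** Both new lower bounds rest on the following estimate.

LEMMA A.1. *Let $\omega$ be a uniform sign and let $\xi,\xi'$ be standard Gaussian, all independent. Let $\mathbb Q_{a,b}$ be the law of $(a\omega+\xi,\,b\omega+\xi')$. If $|b|\le a$ and $a|b|\le1$, then*
$$\mathrm{KL}(\mathbb Q_{a,b},\mathbb Q_{a,0})\le4a^2b^2.$$

PROOF. The likelihood ratio at $(X,Y)$ is $e^{-b^2/2}\{\cosh(bY)+\tanh(aX)\sinh(bY)\}$. Under $\mathbb Q_{a,0}$, the variables $X$ and $Y$ are independent, so its second moment is

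$$\cosh(b^2)+\mathbb E[\tanh^2(aX)]\sinh(b^2).$$

Here $b^2\le1$ and $\mathbb E\tanh^2(aX)\le\min\{1,a^2(1+a^2)\}\le2a^2$. The $\chi^2$-divergence, which dominates $\mathrm{KL}$, is thus at most $b^4+3a^2b^2\le4a^2b^2$. □

**A.4. Proof of Theorem 5.6.**

*A reduction.* Fix a level $j$, which will tend to infinity as $\sigma\to0$. Let $H$ be a symmetric operator on that level with $\|H\|,\|H^{-1}\|\le7/4$. Let $K^0$ equal $2^{-jt}H$ on level $j$ and $D^{-1}$ on all other levels. Let $v$ be a vector at level $j$ with $\|v\|_{B^s_{p,p}}\le m_0:=2^{-1/p}M$, and put $k=K^0v$.

If $\varepsilon\ge\delta$, take $(f,K)=(v,K^0)$. If $\varepsilon<\delta$, we keep $Kf$ fixed, as in Appendix A.5 of [16]. With a basis function $\psi_0$ at level zero, take

$$f=m_0\psi_0+v,\qquad K=K^0+E,\qquad Eh=-m_0^{-1}\big(\langle h,\psi_0\rangle k+\langle h,k\rangle\psi_0\big).$$

Then $Kf=(m_0-m_0^{-1}\langle k,v\rangle)\psi_0$, and $\langle k,v\rangle$ will be constant in each family below. Since $\|v\|\le m_02^{-js'}$,

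$$\|E\|_{H^\nu\to H^{\nu+t}}\lesssim2^{-js'}\big(2^{j\nu}+2^{-j(\nu+t)}\big).$$

This tends to zero for $\nu\in[-t,0]$, and uniformly for $|\nu|\le\eta<s'$. Thus, for large $j$, both cases give $f\in V_p^s(M)$ and $K\in\mathcal K$. If $H=\mathrm{Id}$, they also give $K\in\mathcal P(Q)$.

In both cases, a sufficient statistic consists of the level-$j$ block of $K_\delta$ and an independent observation

$$Y=2^{-jt}Hv+\sigma'\xi,\qquad\sigma'\sim\sigma,$$

with $\xi$ standard Gaussian. In the first case, $Y$ comes from $g_\varepsilon$. In the second, it comes from the row and column of $K_\delta$ indexed by $\psi_0$, and $\sigma'=m_0\delta/\sqrt2$.

Below, $c>0$ is a small constant. We use Fano's lemma in the following form (see [22], Chapter 2). If $\ell$ laws are each within Kullback–Leibler divergence $\frac14\log\ell$ of a common law, then every test between them has average error at least $3/4-\log2/\log\ell$.

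*The dense term.* Take $H=\mathrm{Id}$, $2^j\sim\sigma^{-2/(2s+2t+d)}$ and $v=c\sigma2^{jt}\sum_{|\lambda|=j}\omega_\lambda\psi_\lambda$, with independent uniform signs. The Besov norm of $v$ is $\lesssim c$. Each sign is observed with bounded signal-to-noise ratio. The Bayes risk is therefore $\gtrsim N_j\sigma^22^{2jt}\sim\sigma^{4s/(2s+2t+d)}$.

*The sparse term.* Take $H=\mathrm{Id}$, $2^j\sim(\sigma\sqrt{|\log\sigma|})^{-1/(s'+t)}$ and $v=c2^{-js'}\psi_\lambda$, with $|\lambda|=j$. The divergence of the law of $Y$ from pure noise is $\lesssim c^2j$. Fano's lemma gives a risk $\gtrsim2^{-2js'}$. Together with the dense term, this proves the bound $\rho_t(\sigma)$ for both classes.

*The product term.* Let $\delta>0$, and take

$$2^j\sim\big(\sigma\delta\sqrt{|\log\sigma\delta|}\big)^{-1/(s'+2t+d/2)},\qquad\mu=c2^{-js'}.$$

Split level $j$ into a set $\Lambda$ of $\ell=\lfloor N_j^{1/3}\rfloor$ indices and the remaining $m=N_j-\ell$ indices. Let $G$ be an $m\times\ell$ matrix with independent uniform entries $\pm m^{-1/2}$. Put

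$$H=\begin{pmatrix}0&G^*\\G&\mathrm{Id}\end{pmatrix},\qquad v=\mu\psi_\lambda,\quad\lambda\text{ uniform on }\Lambda.$$

Note that $\langle Hv,v\rangle=0$.

The eigenvalues of $H$ are $1$ and $(1\pm\sqrt{1+4x^2})/2$, where $x$ runs over the singular values of $G$. Moreover, $\mathbb E\|G^*G-\mathrm{Id}\|_{\mathrm{HS}}^2=\ell(\ell-1)/m\to0$. Since $(1+\sqrt5)/2<7/4$, we have $\|H\|,\|H^{-1}\|\le7/4$ with probability tending to one.

Let $\mathbb P_\lambda$ be the law of the sufficient statistic, averaged over $G$. Let $\mathbb P_*$ be the same law with $Y$ replaced by pure noise. Each sign of $G$ appears in two symmetric entries of $K_\delta$, and the signs of column $\lambda$ also appear in $Y$. The two laws therefore differ in $m$ independent pairs, distributed as $\mathbb Q_{a,b}$ and $\mathbb Q_{a,0}$ respectively, with

$$a=\frac{\sqrt2\,2^{-jt}}{\delta\sqrt m},\qquad b=\frac{\mu2^{-jt}}{\sigma'\sqrt m}.$$

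We have $b/a\lesssim\mu\to0$ and

$$ma^2b^2\lesssim\mu^22^{-j(4t+d)}(\sigma\delta)^{-2}\lesssim c^2j.$$

In particular $ab\le1$ for large $j$. Lemma A.1 gives $\mathrm{KL}(\mathbb P_\lambda,\mathbb P_*)\lesssim c^2j$, which is at most $\frac14\log\ell$ for small $c$.

By Fano's lemma, every estimator satisfies $\|\hat f-f\|\ge\mu/\sqrt2$ with probability at least $3/4-o(1)$ under this prior. Removing the inadmissible matrices $G$ costs only $o(1)$. The minimax risk is thus $\gtrsim\mu^2$, which is of the order of the last term of (5.1). □

**A.5. Proof of Theorem 5.7.** We link a coarse level $j$ to a fine level $J$ by a chain of wavelets. Along the chain, the coefficients of $f$ grow while $Kf$ stays in directions that cannot be learned. Choose

$$2^j\sim\delta^{-2/(s+2t+d/2)},\qquad J=\Big\lfloor j\,\frac{s+t'}{s'+t'}\Big\rfloor.$$

Then $2^{-Js'}\sim\delta^\gamma$, and $J>j$ for small $\delta$ because $s>s'$. Define $\vartheta,\beta>0$ by $e^\vartheta=2^{t/2-t'}$ and $\beta=1/(2\sinh(\vartheta/2))$.

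*The operators.* At each level $i\in\{j,\dots,J\}$, single out one wavelet $e_i$. Let $w_i=m_i^{-1/2}\sum_\lambda\omega_\lambda\psi_\lambda$, where the sum runs over the other $m_i=N_i-1$ wavelets of that level and the $\omega_\lambda$ are independent uniform signs. Define

$$Fe_i=\beta(w_{i-1}-w_i),\qquad j<i\le J,$$

and let $F$ vanish on all other basis functions. Put

$$S=(\mathrm{Id}+F)^*(\mathrm{Id}+F),\qquad K_\omega=D^{-1/2}SD^{-1/2}.$$

We have $F^2=0$, so $S^{-1}=(\mathrm{Id}-F)(\mathrm{Id}-F^*)$. The operators $F$ and $F^*$ have norm at most $2\beta$ and shift levels by at most one. They are therefore bounded on each $H^\nu$, uniformly in $j,J,\omega$. It follows that $K_\omega:H^\nu\to H^{\nu+t}$ is an isomorphism, with uniform bounds for bounded $\nu$, and that

$$\langle K_\omega h,h\rangle=\|(\mathrm{Id}+F)D^{-1/2}h\|^2\sim\|h\|_{-t/2}^2.$$

Hence $K_\omega\in\mathcal P(Q)\cap\mathcal E(Q,\eta)$ for a suitable $Q$. Since $FV_i\subset V_i$, the same factorization applies to every Galerkin projection of $K_\omega$. The example thus also has the stability $\|K_i^{-1}\|_{H^t\to L^2}\lesssim1$ used in [16].

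*The functions.* For $j\le i\le J+1$ and a small constant $c>0$, let

$$u_i=c\,2^{-j(s+t/2)}\,\frac{\sinh((J+1-i)\vartheta)}{\sinh((J+1-j)\vartheta)}.$$

This sequence decreases, vanishes at $J+1$ and satisfies $\beta^2(u_{i+1}-2u_i+u_{i-1})=u_i$. Put

$$x=-\beta u_jw_j+\sum_{i=j+1}^Ju_ie_i,\qquad z_i=\beta(u_{i+1}-u_i).$$

Then

$$(\mathrm{Id}+F)x=\sum_{i=j+1}^Ju_ie_i+\sum_{i=j}^Jz_iw_i.$$

Applying $F^*$ to this vector gives $\beta\sum_{i=j+1}^J(z_{i-1}-z_i)e_i$, which equals $-\sum_{i=j+1}^Ju_ie_i$ by the recursion. Consequently

$$Sx=\sum_{i=j}^Jz_iw_i. \tag{A.1}$$

Let $f_\omega=D^{1/2}x$ and $\mu_i=2^{it/2}u_i$. For $j\le i\le J$, we have $\mu_i\sim c2^{-js}2^{(i-j)t'}$, with constants independent of $c$. In particular, $\|f_\omega\|\ge\mu_J\sim c2^{-Js'}$. Moreover,

$$\|f_\omega\|_{B^s_{p,p}}^p\lesssim(2^{js}\mu_j)^p+\sum_{i=j+1}^J(2^{is'}\mu_i)^p\lesssim c^p,$$

so $f_\omega\in V_p^s(M)$ for small $c$. By (A.1),

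$$K_\omega f_\omega=\sum_{i=j}^J2^{-it/2}z_iw_i,\qquad|2^{-it/2}z_i|\le\beta2^{-it}\mu_i.$$

*The testing problem.* We compare the laws of the data under $(f_\omega,K_\omega)$ and under $(0,K_\omega)$, each averaged over $\omega$.

The matrix $F^*F$ does not depend on $\omega$. A sign $\omega_\lambda$ at level $i$ therefore enters $K_\omega$ only through two or four entries, each equal to $\omega_\lambda$ times a known number of modulus $\sim2^{-it}m_i^{-1/2}$. Under the first hypothesis, it also enters one coefficient of $g_\varepsilon$. Different signs affect different entries, and all remaining observations have the same law under both hypotheses.

By sufficiency, the two experiments reduce to products of the laws $\mathbb Q_{a_i,b_i}$ and $\mathbb Q_{a_i,0}$, with $m_i$ factors at level $i$, where

$$a_i\sim\frac{2^{-it}}{\delta\sqrt{m_i}},\qquad|b_i|\lesssim\mu_ia_i.$$

Since $2t'<4t+d$,

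$$\sum_{i=j}^Jm_ia_i^2b_i^2\lesssim\delta^{-4}\sum_{i=j}^J\mu_i^22^{-i(4t+d)}\lesssim c^2\delta^{-4}2^{-j(2s+4t+d)}\lesssim c^2.$$

For small $c$, this bound and $\mu_i\lesssim c$ show that Lemma A.1 applies to every factor, and that the total divergence is at most $1/2$. By Pinsker's inequality, the two error probabilities of any test sum to at least $1/2$. Applying this to the test $\mathbf 1\{\|\hat f\|\ge\mu_J/2\}$ gives a maximal risk of at least $\mu_J^2/16\gtrsim\delta^{2\gamma}$. □
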